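\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cost}{{\mathit{cost}}}
\newcommand{\calR}{{\mathcal{R}}}
\newcommand{\Lbar}{{\bar L}}

\begin{document}
\title{An Almost Monotone and Exactly Proportional Method for Participatory Budgeting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Extended Justified Representation with Few Restarts}
\institute{}
\maketitle

\begin{abstract}
When the budget in a participatory budgeting election grows, a proportional rule may
have to cancel projects that it had selected. We ask how often this must happen for
rules that satisfy Extended Justified Representation (EJR) with approval utilities.
We construct an EJR rule that, as the budget grows from zero to infinity, cancels
projects at only $O(\Lbar\log\log L)$ budgets, where $\Lbar$ is the mean and $L$ the
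maximum ballot length. At all other budgets it only adds projects. The bound does not
depend on the number of voters, the number of projects, or the costs, and it is optimal
up to the factor $\log\log L$. In contrast, the Method of Equal Shares and its adaptive
variant can cancel projects linearly often on ballots of length two. Our rule runs in
time $2^L$ times a polynomial.
For multiwinner voting, it is a well-known open problem whether EJR is compatible with
committee monotonicity. With no restriction on the ballots, we prove that the two are
compatible at almost all committee sizes: there is an EJR rule that violates committee
monotonicity at only $O(K\log\log K/\log K)$ of the first $K$ sizes. The best previous
bound was about $K/2$.
\end{abstract}

\section{Introduction}
In participatory budgeting (PB), voters approve projects, each project has a cost, and a
rule selects projects that fit a budget. A standard fairness requirement is Extended
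Justified Representation (EJR)~\cite{aziz2017,MES2}. It says that if a group agrees on
$\ell$ projects that it could buy with its share of the budget, then some member of the
group approves $\ell$ selected projects. For any one budget, the Method of Equal Shares
(MES) finds such an outcome~\cite{MES,MES2}. Much less is known about how EJR outcomes
for different budgets can be made to fit together.

\paragraph{Growing Budgets}
MES often leaves money unspent, so in practice it is run on a long sequence of increasing
virtual budgets. Kraiczy and Elkind~\cite{AMES} designed the Adaptive Method of Equal
Shares (AMES) to obtain each outcome in this sequence from the previous one. They found
that consecutive outcomes are similar on data from Polish cities, but they give no
worst-case bound on how often a selected project is dropped. Ideally this would never
happen, and extra money would only lead to extra projects~\cite{talmon2019}. We call a
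budget increase at which a project is dropped a \emph{restart}. How many restarts does
EJR force?

\paragraph{Growing Committees}
When all costs are equal, a rule without restarts is called \emph{committee monotone}.
Whether such a rule can satisfy EJR is a central open question in multiwinner
voting~\cite{sf2019,LS23,becker2026ranking}. To our knowledge, the only positive result
on exact EJR for unrestricted ballots is due to Brill and Peters~\cite{brill2023}: any
two consecutive sizes admit nested committees that provide EJR, and even the stronger
axiom EJR+. This gives a rule that restarts at most at every second size.

\paragraph{Our Contribution}
Let $\Lbar$ be the mean and $L$ the maximum number of projects on a ballot. (In
asymptotic bounds we take $L\ge4$.) We prove the following.
\begin{enumerate}
\item There is a PB rule that satisfies EJR and has $O(\Lbar\log\log L)$ restarts over
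\emph{all} budgets (Theorem~\ref{thm:main}). Its outcomes for all budgets can be computed
in time $2^L$ times a polynomial (Proposition~\ref{prop:time}).
\item Every PB rule that satisfies EJR has $\Omega(\Lbar)$ restarts in the worst case
(Theorem~\ref{thm:lower}).
\item There is a multiwinner rule that satisfies EJR and, on every profile, has only
$O(K\log\log K/\log K)$ restarts among the first $K$ sizes (Theorem~\ref{thm:committee}).
\end{enumerate}
So the conflict between EJR and monotonicity is governed by the length of the ballots,
and not by the size of the election. If ballots have bounded length, a constant number
of rankings of the projects contain, as a prefix, an EJR outcome for every budget.
Short ballots are typical: in the five elections studied in~\cite{AMES}, the mean ballot
length is below $12$. MES and AMES do not benefit from short ballots in this way
(Example~\ref{ex:mes}).

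The first result rests on one observation. After a single greedy run with budget $B$,
we let each group that was served postpone its most expensive project until it can afford
it. This yields nested sets that give the representation required by EJR at
\emph{every} smaller budget, although they may overspend. We show that, near $B$, the
budgets at which they overspend all lie in one short gap. Repeating the construction
inside the gap shrinks it doubly exponentially.

We do not settle whether zero restarts are possible in multiwinner voting. Also, unlike
AMES, our rules are not known to run in polynomial time on long ballots.

\smallskip
\noindent\textbf{Related Work.}
Our greedy run is the Greedy Cohesive Rule of Peters, Pierczy\'nski and
Skowron~\cite{MES2}, applied to EJR and with a particular way of breaking ties.
Phragm\'en's sequential rule is committee monotone and satisfies the weaker axiom PJR,
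but it fails EJR~\cite{phragmen}. Skowron et al.~\cite{skowron2017} give approximate
guarantees for all prefixes of a ranking. Brill et al.~\cite{apportionment} obtain EJR
together with committee monotonicity when each candidate has unlimited copies, by
repeatedly serving the largest remaining group. Section~\ref{sec:committee} builds on
their idea, and the difficulty there is that groups run out of common candidates.
Becker and Frank~\cite{becker2026ranking} show that no ranking need exist whose prefixes
all satisfy both EJR and weak Pareto optimality. They also review restricted domains on
which EJR alone can be achieved for all prefixes. Kraiczy, Robinson and
Elkind~\cite{streamlining} show how to find quickly the next budget at which the outcome
of an equal-shares rule changes, and prove that under cost utilities this rule can have
exponentially many outcomes.

\section{Preliminaries}

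\paragraph{Participatory Budgeting}
A \emph{profile} consists of a set $N$ of $n$ voters, a set $P$ of $m$ projects, a ballot
$A(i)\subseteq P$ for each $i\in N$, and a function $\cost:P\to\mathbb Q_{>0}$, which we
extend additively to sets. Let $N(p)$ be the set of voters who approve $p$; we assume
that it is nonempty. The \emph{weight} of a group $S\subseteq N$ is $w(S)=|S|/n$. We set
\[
L=\max_{i\in N}|A(i)|,\qquad
\Lbar=\frac1n\sum_{i\in N}|A(i)|=\sum_{p\in P}w(N(p)).
\]
A set $W\subseteq P$ is \emph{feasible} for a budget $b>0$ if $\cost(W)\le b$. A
\emph{rule} $\calR$ maps each profile and budget to a feasible set. As with MES and AMES,
this set need not exhaust the budget. When the profile is fixed, we denote it by
$\calR(b)$.

\paragraph{Extended Justified Representation (EJR)}
A \emph{claim} is a pair $(S,T)$ of nonempty sets $S\subseteq N$ and
$T\subseteq\bigcap_{i\in S}A(i)$. Its \emph{level} is $|T|$ and its \emph{threshold} is
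$\cost(T)/w(S)$. The claim is \emph{due at $b$} if its threshold is at most $b$; in the
usual terminology, $S$ is then $T$-cohesive. A set $W$ \emph{meets} the claim if
$|A(i)\cap W|\ge|T|$ for some $i\in S$. We say that $W$ \emph{provides EJR for $b$} if it
is feasible for $b$ and meets all claims due at $b$. A rule \emph{satisfies EJR} if its
outcomes always provide EJR. A claim $(S,T)$ is \emph{within} a set of voters $R$ if
$S\subseteq R$.

\paragraph{Restarts}
A family of sets $(W_b)_{b\in I}$ is \emph{nested} if $W_b\subseteq W_{b'}$ whenever
$b<b'$.

\begin{definition}
Fix a profile and an interval $I$ of budgets. A rule $\calR$ has \emph{at most $r$
restarts on $I$} if $I$ can be partitioned into at most $r+1$ intervals, on each of which
the outcomes of $\calR$ are nested.
\end{definition}
In that case every increasing sequence $b_1<b_2<\dots$ in $I$, however fine, has at most
$r$ indices $j$ with $\calR(b_j)\not\subseteq\calR(b_{j+1})$. If $I$ is not mentioned,
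then $I=(0,\infty)$.

\begin{example}\label{ex:run}
Our running example has two voters and four projects:
\begin{gather*}
A(1)=\{p_1,p_3,p_4\},\qquad A(2)=\{p_2,p_3,p_4\},\\
\cost(p_1)=5,\qquad \cost(p_2)=8,\qquad \cost(p_3)=\cost(p_4)=12.
\end{gather*}
The claims $(\{1\},\{p_1\})$, $(\{2\},\{p_2\})$ and $(\{1,2\},\{p_3,p_4\})$ have thresholds
$10$, $16$ and $24$. Suppose that $W_{10}\subseteq W_{16}\subseteq W_{24}$ are feasible
for these budgets and meet the respective claims. Then $p_1\in W_{10}$, because $12>10$.
Next, $p_2\in W_{16}$, because $5+12>16$. Finally, $W_{24}$ also contains $p_3$ or $p_4$,
and so costs at least $25$. This is a contradiction, so every EJR rule has a restart.
\end{example}

\paragraph{Equal Shares}
MES and AMES give each voter $b/n$ units of money and repeatedly buy the project that its
supporters can afford at the lowest payment per head; see~\cite{MES2,AMES} for the
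definitions. We use these rules only for comparison.

\begin{example}\label{ex:mes}
Voter $1$ approves $q_1$ and $q_2$, and voter $2$ approves $q_2$ and $q_3$. The costs of
$q_1,q_2,q_3$ are $5$, $20$ and $11$. With $11$ units per voter both rules select
$\{q_1,q_3\}$, and with $15$ units per voter they select $\{q_1,q_2\}$. Take $r$ disjoint
copies of this profile, and multiply the costs in copy $j$ by $2^j$. Both rules treat the
copies independently, so they have at least $r=m/3$ restarts, although $L=2$.
\end{example}

\paragraph{Multiwinner Voting}
Here all costs are $1$, the projects are called \emph{candidates}, the budget is a size
$k\in\{1,\dots,m\}$, and a rule must select exactly $k$ candidates. A restart is a size
$k$ with $\calR(k)\not\subseteq\calR(k+1)$. It is enough to construct nested sets $W_k$
with $|W_k|\le k$. Indeed, list the candidates in the order in which they enter these
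sets, followed by all other candidates. The first $k$ candidates on the list include
$W_k$, so they meet every claim that $W_k$ meets. We call this step \emph{padding}.

\section{One Greedy Run Serves a Range of Budgets}\label{sec:blocks}

\paragraph{Blocks}
Fix a budget $B$ and a set of voters $R$. Until Section~\ref{sec:committee} we only need
$R=N$. Initially all voters in $R$ are \emph{free}. While there is a claim within the
free voters that is due at $B$, choose one of maximum level, and among those one of
\emph{minimum threshold}. The voters of the chosen claim then cease to be free.

We call the chosen claims $(S_1,T_1),(S_2,T_2),\dots$ the \emph{blocks for $B$}. The
groups $S_j$ are pairwise disjoint. Let $w_j=w(S_j)$, let $d_j\le B$ be the threshold of
block $j$, and let $e_j$ be a most expensive project in $T_j$. For $0<b\le B$ define
\[
W_R^B(b)=\bigcup_{j:\,d_j\le b}T_j\ \cup\bigcup_{j:\,d_j>b}\bigl(T_j\setminus\{e_j\}\bigr),
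\]
and write $W^B(b)=W_N^B(b)$. These sets are nested in $b$. In Example~\ref{ex:run}, the
only block for $B=24$ is $(\{1,2\},\{p_3,p_4\})$. For $b<24$ the set $W^{24}(b)$ consists
of one project of cost $12$.

\begin{lemma}\label{lem:meets}
For all $b\le B$, the set $W_R^B(b)$ meets every claim within $R$ that is due at $b$.
\end{lemma}
\begin{proof}
Let $(S,T)$ be such a claim. It is also due at $B$, so some $S_j$ intersects $S$. Take the
smallest such $j$. When block $j$ was chosen, $(S,T)$ was available. Hence either
$|T_j|>|T|$, or $|T_j|=|T|$ and $d_j\le b$. In both cases $W_R^B(b)$ contains at least
$|T|$ projects of $T_j$, and a voter in $S\cap S_j$ approves all of them.
\qed\end{proof}

Only feasibility is therefore at issue. It always holds close to $B$.

\begin{lemma}\label{lem:short}
Let $\ell\ge1$ be a real number such that every block has level at most $\ell$. Then
$\cost(W_R^B(b))\le w(R)\,b$ for all budgets $b$ with $B-B/\ell\le b\le B$.
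\end{lemma}
\begin{proof}
If $d_j\le b$, then $\cost(T_j)=w_jd_j\le w_jb$. Otherwise we use
$\cost(T_j\setminus\{e_j\})\le(1-1/\ell)\,w_jB\le w_jb$. Now sum over $j$.
\qed\end{proof}

\subsection{Overspending Is Confined to a Short Gap}
Lemma~\ref{lem:short} uses only the length of the longest ballot. To do better, we
measure how much money can be spent on cheap projects. The \emph{price} of a project $p$
is $\pi(p)=\cost(p)/w(N(p))$. Let
\[
G(y)=\{p\in P:\pi(p)\le y\},\qquad C(y)=\cost(G(y)).
\]
For every claim $(S,T)$ and every $p\in T$ we have $S\subseteq N(p)$, and so
\begin{equation}\label{eq:price}
\pi(p)\le\cost(p)/w(S).
\end{equation}
In particular, $T\subseteq G(b)$ if the claim is due at $b$. Thus $G(b)$ meets all claims
due at $b$.

The next lemma is the key step. If cheap projects cost little in total, then $W^B(b)$ can
overspend only when most voters are in blocks whose thresholds lie just below $b$. This
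cannot hold at two budgets that are far apart.

\begin{lemma}\label{lem:gap}
Let $0<x\le B/2$, let $\mu=C(2x)/B$, and suppose that $\mu\le1/4$. If $b<b'$ are budgets in
$[B-x,B]$ with $\cost(W^B(b))>b$ and $\cost(W^B(b'))>b'$, then $b'-b<4\mu x$.
\end{lemma}
\begin{proof}
Call block $j$ \emph{heavy} if $\cost(e_j)\ge2xw_j$, and \emph{light} otherwise. Let $H$ be
the set of heavy blocks, and let $\varphi=1-\sum_{j\in H}w_j$.

Let $F$ be the union of the sets $T_j$ over the light blocks. By~\eqref{eq:price} we have
$F\subseteq G(2x)$, so $\cost(F)\le\mu B$. The light blocks have total weight at most
$\varphi$ and are due at $B$, so also $\cost(F)\le\varphi B$. Hence $\cost(F)\le\nu B$,
where $\nu=\min\{\mu,\varphi\}$.

For $j\in H$ and $t\in[B-x,B]$ define
\[
s_j(t)=\begin{cases}t-d_j&\text{if }d_j\le t,\\ x&\text{if }d_j>t.\end{cases}
\]
The projects that block $j$ contributes to $W^B(t)$ cost at most $w_j(t-s_j(t))$. This is
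an equality if $d_j\le t$. If $d_j>t$, they cost at most $w_j(B-2x)\le w_j(t-x)$. Therefore
\[
\cost(W^B(t))\le\nu B+(1-\varphi)t-\sum_{j\in H}w_js_j(t).
\]
For $t\in\{b,b'\}$ the left-hand side exceeds $t$, so
\begin{equation}\label{eq:savings}
0\le\sum_{j\in H}w_js_j(t)<\nu B-\varphi t\le\nu(B-t)\le\mu x.
\end{equation}
In particular $\varphi t<\mu B$. As $t\ge B/2$, this gives $\varphi<2\mu\le1/2$.

Every $j\in H$ satisfies $s_j(b)+s_j(b')\ge b'-b$. Indeed, if $d_j\le b$ then
$s_j(b')\ge b'-b$, and otherwise $s_j(b)=x\ge b'-b$. Adding~\eqref{eq:savings} for $t=b$
and $t=b'$ yields $(1-\varphi)(b'-b)<2\mu x$, and the lemma follows.
\qed\end{proof}

\section{A Method with Few Restarts}\label{sec:method}
We cover the budgets by the \emph{ranges} $[D,2D]$, where $D=2^s$ and $s\in\mathbb Z$. We
first define a quantity that tells us how many greedy runs a range needs.

\paragraph{Load of a range}
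The \emph{load} of $[D,2D]$ is
\[
\Lambda(D)=D\int_0^\infty\min\Bigl\{1,\frac{C(y)}D\Bigr\}^2\,\frac{dy}{y^2}.
\]
It is finite, because $C(y)=0$ for small $y$. We bound the total load in terms of
\[
U(\beta)=\max\Bigl\{\sum_{p\in P}z_p\,w(N(p)):\ z\in[0,1]^P,\
\sum_{p\in P}z_p\,\cost(p)\le\beta\Bigr\}.
\]
This is the highest mean utility that budget $\beta$ can buy if projects may be funded
fractionally. Clearly $U(\beta)\le\Lbar$ for all $\beta$.

\begin{lemma}\label{lem:load}
For all $D,y,\beta>0$ we have
\[
\textup{(i)}\ \ \min\Bigl\{1,\frac{C(y)}D\Bigr\}^2\le\frac{\Lambda(D)\,y}D,
\qquad\qquad
\textup{(ii)}\ \sum_{s\in\mathbb Z:\,2^s\le\beta}\Lambda(2^s)\le4U(\beta).
\]
\end{lemma}
\begin{proof}
For (i), restrict the integral to $[y,\infty)$ and use that $C$ is nondecreasing.

For (ii), fix $c\ge0$ and consider the sum of $D\min\{1,c/D\}^2$ over the powers of two
$D\le\beta$. It is at most $2\beta$. It is also at most $4c$, since the terms with $D\le c$
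and the terms with $D>c$ each sum to at most $2c$. Hence
\[
\sum_{2^s\le\beta}\Lambda(2^s)\le4\int_0^\infty\min\{C(y),\beta\}\,\frac{dy}{y^2}.
\]
Let $z\in[0,1]^P$ fund the projects in order of nondecreasing price until $\beta$ is spent
or all projects are funded. Then $\min\{C(y),\beta\}=\sum_{p\in G(y)}z_p\cost(p)$. So the
last integral equals $\sum_pz_p\cost(p)/\pi(p)=\sum_pz_p\,w(N(p))\le U(\beta)$.
\qed\end{proof}

\paragraph{The rule}
Call a range \emph{quiet} if its load is less than $1/2$, and \emph{busy} otherwise.
Algorithm~\ref{alg:mnb} defines our rule, the \emph{Method of Nested Blocks (MNB)}. In a
quiet range it selects $G(b)$. It cuts a busy range into windows, serves each window by
one greedy run, and repeats this on the gap in which that run overspends. If a budget is
the common endpoint of two ranges or two windows, we use the outcome from the lower one.

\begin{algorithm}[t]
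\caption{MNB (Method of Nested Blocks)}\label{alg:mnb}
\KwIn{a profile}
\KwOut{an outcome $\calR(b)$ for every budget $b>0$}
$\calR(b)\gets G(b)$ for all $b$ in quiet ranges\;
\ForEach{busy range $[D,2D]$}{
  cut $[D,2D]$ into $\lceil64\Lambda(D)\rceil$ closed windows of equal length\;
  \ForEach{window $J$}{
    \While{$J\neq\varnothing$}{
      $B\gets\max J$, and compute the blocks for $B$\;
      $J'\gets$ the smallest closed interval, possibly empty, that contains
      $\{b\in J:\cost(W^B(b))>b\}$\;
      $\calR(b)\gets W^B(b)$ for all $b\in J\setminus J'$\;
      $J\gets J'$\;
    }
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
MNB satisfies EJR. Let $h=\lceil\log_{3/2}\log_2\max\{L,2\}\rceil$. For every $\beta>0$, MNB
has at most $528(h+1)\,U(\beta)$ restarts on $(0,\beta]$. Over all budgets it has at most
$528(h+1)\,\Lbar=O(\Lbar\log\log L)$ restarts.
\end{theorem}
\begin{proof}
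\emph{Quiet ranges.}
If $\Lambda(D)<1/2$, then Lemma~\ref{lem:load}(i) with $y=2D$ gives $C(2D)<D$. So $G(b)$ is
feasible for every $b\in[D,2D]$, and hence provides EJR. The outcomes are nested on each
maximal run of consecutive quiet ranges.

\smallskip\noindent\emph{Busy ranges.}
Let $\Lambda=\Lambda(D)\ge1/2$. Every outcome assigned in the while loop is feasible by the
choice of $J'$, so it provides EJR by Lemma~\ref{lem:meets}. We show that the loop ends
after at most $h+1$ iterations.

For a closed interval $J\subseteq[D,2D]$ of length $x$, let $\zeta(J)=32\Lambda x/D$. Each
window has $\zeta(J)\le1/2$. Consider an iteration with $J=[B-x,B]$ and
$\zeta=\zeta(J)\le1/2$.

If $\zeta\le1/L$, then $x\le\zeta D/16\le B/L$. All blocks have level at most $L$, so
$J'=\varnothing$ by Lemma~\ref{lem:short}.

Otherwise $x>0$. Also $x\le B/2$, because $B-x\ge D\ge B/2$. Lemma~\ref{lem:load}(i) with
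$y=2x$ gives $\min\{1,C(2x)/D\}^2\le\zeta/16<1$, and so
\[
\mu=\frac{C(2x)}B\le\frac{C(2x)}D\le\frac{\sqrt\zeta}4\le\frac14.
\]
By Lemma~\ref{lem:gap}, either $J'$ is empty or its length is at most
$4\mu x\le x\sqrt\zeta$. In the latter case $\zeta(J')\le\zeta^{3/2}$.

After $h$ iterations, therefore, either $J$ is empty or $\zeta(J)\le2^{-(3/2)^h}\le1/L$,
and then the next iteration is the last. The last iteration assigns nested outcomes on
one interval. Every earlier iteration does so on at most two intervals, the components of
$J\setminus J'$. There are $\lceil64\Lambda\rceil\le66\Lambda$ windows, so the range splits
into at most $66\Lambda(2h+1)$ intervals with nested outcomes.

\smallskip\noindent\emph{Counting.}
The ranges with $D\le\beta$ cover $(0,\beta]$. By Lemma~\ref{lem:load}(ii), their total load
is at most $4U(\beta)$. So at most $8U(\beta)$ of them are busy, and the quiet ones form at
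most $8U(\beta)+1$ maximal runs. In total we have at most
\[
264(2h+1)\,U(\beta)+8U(\beta)+1\le528(h+1)\,U(\beta)+1
\]
intervals with nested outcomes. Letting $\beta\to\infty$ in Lemma~\ref{lem:load}(ii) shows
that all ranges together have load at most $4\Lbar$. So the same count applies to
$(0,\infty)$, with $\Lbar$ in place of $U(\beta)$.
\qed\end{proof}

We have not tried to optimize the constant. The same count bounds the number of times
that MNB computes blocks from scratch, which gives the following running time. The proof
is in the appendix.

\begin{proposition}\label{prop:time}
MNB uses at most $264(h+1)\Lbar$ greedy runs. Its outcomes for all budgets can be computed
in time $2^L$ times a polynomial in the size of the profile.
\end{proposition}

\subsection{The Number of Restarts Is Almost Optimal}
We repeat Example~\ref{ex:run} at many scales. At each scale one pair of voters plays the
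example, and all other voters have claims that use up their share of the budget.

\begin{theorem}\label{thm:lower}
For every $r\ge1$ there is a profile in which all ballots have length $12r-9$ and every
rule that satisfies EJR has at least $r$ restarts.
\end{theorem}
\begin{proof}
There are $n=2r$ voters, divided into pairs $1,\dots,r$. Let $M=296r^2$. The projects are
divided into stages $1,\dots,r$. In stage $j$, pair $g$ has the following projects, which
no other voter approves.
\begin{itemize}
\item If $g>j$, it has $12$ projects of cost $2M^j$, approved by both of its voters.
\item If $g=j$, it has a copy of Example~\ref{ex:run}, with costs multiplied by $M^j$.
\item If $g<j$, each of its voters has $12$ projects of cost $M^j$ that only she approves.
\end{itemize}
Each ballot has length $12(r-1)+3$. Stage $j$ costs at most $37rM^j$ in total. So the
stages before $j$ together cost at most $74rM^{j-1}=M^j/(2n)$.

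Fix $j$ and $\tau\in\{5,8,12\}$. Let $b_{j,\tau}=(n\tau+\frac12)M^j$, and let $W$ provide
EJR for this budget. As $b_{j,\tau}<M^{j+1}$, the set $W$ contains no project of a later
stage.

Let $S$ be a single voter, or a pair $g\ge j$. All members of $S$ approve exactly the same
set $Q$ of projects from the stages before $j$. Suppose that they all approve a nonempty
set $T$ of stage-$j$ projects with $\cost(T)\le|S|\tau M^j$. Then
\[
\cost(Q\cup T)\le|S|\Bigl(\tau+\frac1{2n}\Bigr)M^j=w(S)\,b_{j,\tau},
\]
so $W$ meets the claim $(S,Q\cup T)$. Hence some member of $S$ approves at least $|T|$
stage-$j$ projects in $W$.

Apply this with $|T|=\tau$ to each pair $g>j$ and to each voter of a pair $g<j$. It shows
that $W$ spends at least $(n-2)\tau M^j$ on the stage-$j$ projects of these pairs. At most
$(2\tau+\frac12)M^j$ is left for the stage-$j$ projects of pair $j$. Their costs are
multiples of $M^j$, so $W$ spends at most $2\tau M^j$ on them. By the previous paragraph,
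those of them that lie in $W$ meet the copy of the claim with threshold $2\tau$ in
Example~\ref{ex:run}.

By that example, EJR outcomes for $b_{j,5}$, $b_{j,8}$ and $b_{j,12}$ cannot be nested. The
$r$ intervals $[b_{j,5},b_{j,12}]$ are disjoint, so there are at least $r$ restarts.
\qed\end{proof}

\section{EJR Allows Committee Monotonicity at Almost All Sizes}\label{sec:committee}
From now on all costs are $1$. For an integer $K\le m$, the quantity $U(K)$ is the mean
utility of the $K$ most approved candidates. Padding the outcomes of MNB on each of its
intervals gives the following.

\begin{corollary}\label{cor:committee}
There is a multiwinner rule that satisfies EJR and has $O(U(K)\log\log L)$ restarts among
the sizes $1,\dots,K$, for every $K\le m$. If ballots have bounded length, it is committee
monotone at all but a bounded number of sizes.
\end{corollary}

The corollary is of no use when many candidates are approved by a constant fraction of
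the voters. We now prove a bound that holds for all profiles.

\begin{theorem}\label{thm:committee}
There is a multiwinner rule that satisfies EJR and has $O(K\log\log K/\log K)$ restarts
among the sizes $1,\dots,K$, for every profile and every $K$ with $4\le K\le m$. The
implied constant is absolute.
\end{theorem}

The plan is to serve the largest group first, as in~\cite{apportionment}, until only small
groups remain. These are handled by Lemma~\ref{lem:short}. The largest group changes when
it runs out of common candidates. If its successor is almost as large, we can ignore the
difference. If its successor is much smaller, then EJR can be achieved with seats to
spare, and one set of candidates serves many consecutive sizes.

\paragraph{Rates}
For a nonempty group $S$ let $c(S)=|\bigcap_{i\in S}A(i)|$. For $R\subseteq N$ and $k\ge1$
define
\[
g_R(k)=\max_{\varnothing\ne S\subseteq R}\min\Bigl\{w(S),\frac{c(S)}k\Bigr\},
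\qquad \ell_R(k)=\lfloor k\,g_R(k)\rfloor,
\]
with $g_\varnothing(k)=0$. The function $g_R$ is nonincreasing, while $k\,g_R(k)$ and
$\ell_R(k)$ are nondecreasing. A claim $(S,T)$ that is due at $k$ satisfies $|T|\le c(S)$
and $|T|\le k\,w(S)$. So if it is within $R$, its level is at most $\ell_R(k)$.

The next lemma turns a fall in the rate into spare seats. It is proved in the appendix.

\begin{lemma}\label{lem:spare}
Let $1\le a\le k\le2a$, and suppose that $\delta=g_R(a)-g_R(k)>0$. Then some set of at most
$k\,w(R)-k\delta/2$ candidates meets all claims within $R$ that are due at $k$.
\end{lemma}

A \emph{segment} is a nonempty set of consecutive positive integers. A segment $I$ is
\emph{good} if there are nested sets $(W_k)_{k\in I}$ such that $W_k$ provides EJR for
budget $k$. Here we allow $|W_k|<k$ and $k>m$. Every subsegment of a good segment is good.
Every singleton is good, by Lemmas~\ref{lem:meets} and~\ref{lem:short}.

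\begin{proposition}\label{prop:segments}
Let $\Delta\ge1$ and $K\ge4\Delta(\Delta+1)$ be integers, and let
$Q=(16\Delta(\Delta+1))^{2\Delta}$. Then $\{K,\dots,2K\}$ can be partitioned into at most
$K/\Delta+1+Q\Delta$ good segments.
\end{proposition}
\begin{proof}
Call a size $k$ \emph{loose} if some set of at most $k-\Delta$ candidates meets all claims
due at $k$. Put
\[
\kappa=\frac{2(\Delta+1)}K\le\frac1{2\Delta},\qquad \eta=\frac1{8K\Delta}.
\]

\noindent\emph{A tree of partial solutions.}
We build a rooted tree. A node of depth $t$ consists of a segment
$I\subseteq\{K,\dots,2K\}$, a set $R\subseteq N$, and nested sets $(F_k)_{k\in I}$ such that,
for all $k\in I$,
\begin{itemize}
\item[(a)] $F_k$ meets every claim due at $k$ that is not within $R$;
\item[(b)] $|F_k|\le k\,w(N\setminus R)+t/(4\Delta)$;
\item[(c)] $w(N\setminus R)\ge t/(2\Delta)$.
\end{itemize}
By (c) we have $t\le2\Delta$, so (b) implies
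\begin{equation}\label{eq:half}
|F_k|\le k\,w(N\setminus R)+\tfrac12.
\end{equation}
The root has $I=\{K,\dots,2K\}$, $R=N$ and $F_k=\varnothing$.

Consider a node, and let $a=\min I$. If $g_R(a)<1/\Delta$, the node is a leaf. Suppose
instead that $g_R(a)\ge1/\Delta$.

Every $k\in I$ with $g_R(k)\le g_R(a)-\kappa$ is loose. To see this, take the union of $F_k$
and the set given by Lemma~\ref{lem:spare}. It meets all claims due at $k$, and
by~\eqref{eq:half} its size is at most $k+\frac12-K\kappa/2\le k-\Delta$.

For the other sizes in $I$, the value $g_R(k)$ lies in $(g_R(a)-\kappa,\,g_R(a)]$. Cut this
interval into $\kappa/\eta=16\Delta(\Delta+1)$ intervals of length $\eta$. Since $g_R$ is
monotone, this divides these sizes into at most $16\Delta(\Delta+1)$ segments, on each of
which $g_R$ varies by at most $\eta$.

We create one child for each such segment $I'$. Let $k'=\max I'$, and let $S\subseteq R$
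attain the maximum in $g_R(k')$. Then $c(S)\ge k'g_R(k')\ge\ell_R(k)$ for all $k\in I'$. Fix
an order of the candidates approved by all of $S$, and let $F'_k$ be the union of $F_k$ and
the first $\ell_R(k)$ of them. The child consists of $I'$, $R\setminus S$ and the nested
sets $(F'_k)_{k\in I'}$. We check the three conditions.
\begin{itemize}
\item[(a)] A claim due at $k$ that is within $R$ but not within $R\setminus S$ has level at
most $\ell_R(k)$ and includes a voter of $S$. So $F'_k$ meets it.
\item[(b)] We have $\ell_R(k)\le k(g_R(k')+\eta)\le k\,w(S)+1/(4\Delta)$.
\item[(c)] We have $w(S)\ge g_R(k')>1/\Delta-\kappa\ge1/(2\Delta)$.
\end{itemize}
The tree has depth at most $2\Delta$, so it has at most $Q$ leaves. Every size in
$\{K,\dots,2K\}$ is loose or lies in the segment of a leaf.

\smallskip\noindent\emph{The partition.}
Cut $\{K,\dots,2K\}$ into at most $K/\Delta+1$ segments with at most $\Delta$ elements each.
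Let $J$ be one of them, and let $B=\max J$. There are three cases.

If $B$ is loose, then one set of at most $B-\Delta$ candidates provides EJR for all
$k\in J$. So $J$ is good.

Suppose next that $J$ is contained in the segment of a leaf, with voter set $R$ and sets
$F_k$. The blocks for $B$ and $R$ have level at most $B\,g_R(B)<B/\Delta$. By
Lemma~\ref{lem:short} with $\ell=B/\Delta$, we have $|W_R^B(k)|\le k\,w(R)$ for $k\in J$. The
sets $F_k\cup W_R^B(k)$ are nested, and by (a) and Lemma~\ref{lem:meets} they meet all claims
due at $k$. By~\eqref{eq:half} their sizes are at most $k+\frac12$, and hence at most $k$.
So $J$ is good.

In the remaining case, $B$ lies in the segment $I$ of a leaf, but $J\not\subseteq I$. Then
$\min I\in J$, so there are at most $Q$ such segments $J$. We split each of them into
singletons.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:committee}]
Let $K$ be a sufficiently large power of two, and let
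$\Delta=\lfloor\ln K/(10\ln\ln K)\rfloor$. Then $16\Delta(\Delta+1)\le(\ln K)^2\le K$, and so
$\ln Q\le4\Delta\ln\ln K\le\frac25\ln K$. By Proposition~\ref{prop:segments}, the sizes
$K,\dots,2K-1$ split into $O(K\log\log K/\log K)$ good segments. We do this for every
sufficiently large power of two, and use singletons for the boundedly many smaller sizes.
We discard the sizes above $m$ and pad the nested sets on each segment. The resulting rule
satisfies EJR and restarts only between segments. Summing over the powers of two gives the
bound for every $K$.
\qed\end{proof}

\section{Conclusion}
We determined, up to a factor of $\log\log L$, how often an EJR rule must cancel projects as
the budget grows: the answer is the mean ballot length. For multiwinner voting, we showed
that EJR can be maintained by adding one candidate at a time, except at a vanishing
fraction of the sizes.

Whether the exceptional sizes can be avoided altogether remains open. Our lower bound does
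not bear on this, since Example~\ref{ex:run} relies on unequal costs. It would also be
useful to know whether the factor $\log\log L$ is needed, and whether a similar number of
restarts can be achieved by a rule that, like AMES, runs in polynomial time and comes with
a quickly checkable certificate.

\appendix
\section{Appendix}

\subsection{Omitted proof from Section~\ref{sec:method}}
\begin{proof}[of Proposition~\ref{prop:time}]
By the proof of Theorem~\ref{thm:main}, there are at most $66\cdot4\Lbar$ windows, and each
needs at most $h+1$ greedy runs.

A greedy run has at most $n$ rounds. In each round we enumerate the at most $n2^L$ nonempty
subsets $T$ of ballots. For each $T$ it suffices to consider the group of all free voters
who approve every project in $T$, as this group gives the smallest threshold.

Let $\pi_{\min}$ be the lowest price. Then $\Lambda(D)\le D/\pi_{\min}$. Moreover,
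$\min\{1,C(y)/D\}^2\le\cost(P)\,C(y)/D^2$ and $\int_0^\infty C(y)y^{-2}dy=\Lbar$, so
$\Lambda(D)\le\cost(P)\Lbar/D$. A busy range therefore has
$\pi_{\min}/2\le D\le2\Lbar\,\cost(P)$. This leaves polynomially many powers of two. For each
of them $\Lambda(D)$ can be computed exactly, because $C$ is a step function with at most
$m$ jumps.

The function $b\mapsto\cost(W^B(b))$ is a step function that jumps only at thresholds of
blocks. So $J'$ can be computed in polynomial time. Each endpoint of $J'$ is an endpoint of
$J$, the threshold of a claim, or the cost of a set of projects. Hence all numbers that
occur have polynomial length. Finally, the outcomes on a run of quiet ranges are described
by the list of projects sorted by price.
\qed\end{proof}

\subsection{Omitted proof from Section~\ref{sec:committee}}
The proof uses the charging argument that Brill and Peters~\cite{brill2023} give for their
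Greedy Justified Candidate Rule, with a head start for one group.

\begin{proof}[of Lemma~\ref{lem:spare}]
Let $S\subseteq R$ attain the maximum in $g_R(a)$, and let $\ell^*=\ell_R(k)$. Since
$w(S)\ge g_R(a)$ and $\ell^*\le k\,g_R(k)$, we have
\begin{equation}\label{eq:advantage}
k\,w(S)-\ell^*\ge k\delta.
\end{equation}
If $\ell^*=0$, then no claim within $R$ is due at $k$. By~\eqref{eq:advantage} we have
$k\,w(R)\ge k\delta$, so the empty set works. Now let $\ell^*\ge1$, and put
$q=\min\{c(S),\ell^*\}$. As $c(S)\ge a\,g_R(a)\ge\frac k2\,g_R(k)$, we have $q\ge\ell^*/2$.

Start with a set $W$ of $q$ candidates approved by all of $S$. Then run phases
$\ell=\ell^*,\ell^*-1,\dots,1$. In phase $\ell$, while $W$ fails to meet some claim
$(S',T')$ of level $\ell$ that is within $R$ and due at $k$, add a candidate of
$T'\setminus W$ to $W$ and charge $1/|S'|$ to each voter in $S'$. Such a candidate exists,
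as otherwise the claim would be met. Since the claim is due at $k$, the charge is at most
$k/(n\ell)$. At the end, $W$ meets all claims within $R$ that are due at $k$, and the total
charge is $|W|-q$.

Consider a voter $i$ whose last charge occurs in phase $\ell$. Each of her charges is at
most $k/(n\ell)$. Just after her last charge she approves at most $\ell$ members of $W$. So
she is charged at most $\ell$ times, and at most $\ell-q$ times if $i\in S$. Her total charge
is therefore at most $k/n$, and at most $\frac kn(1-q/\ell^*)$ if $i\in S$. These bounds also
hold for voters who are never charged, because $q\le\ell^*$. Summing over $R$ and
using~\eqref{eq:advantage}, we obtain
\[
|W|\le q+k\,w(R)-\frac q{\ell^*}\,k\,w(S)
=k\,w(R)-\frac q{\ell^*}\bigl(k\,w(S)-\ell^*\bigr)
\le k\,w(R)-\frac{k\delta}2,
\]
as required.
\qed\end{proof}

\end{document}
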